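# A short proof of the Faou–Mouzard theorems on the continuous resonant and wave kinetic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faou and Mouzard derived the continuous resonant operator and the wave kinetic operator from the cubic Schrödinger equation on $\mathbb R^2$, for Gaussian truncations of periodic data, in two separate time windows. We give a short, elementary proof of both their theorems, including the lattice-point asymptotics that they quote. One formula covers both windows and the gap between them. We also correct some constants in the printed statements.

## 1. Introduction

### 1.1 Setting

As in [FM, §3], fix $\eta\in C_c^\infty(\mathbb R^2;\mathbb C)$. Put $\Lambda=L^{-1}\mathbb Z^2$, $G(y)=e^{-|y|^2/2}$ and $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$. Let $u$ solve
$$
i\partial_tu=-\Delta u+|u|^2u\quad\text{on }\mathbb R^2,\qquad u(0,x)=\frac{\varepsilon}{(2\pi)^2}\,G(hx)\sum_{P\in\Lambda}c_Pe^{iP\cdot x}.
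$$
In the *deterministic case*, $c_P=\eta(P)$. In the *random case*, $c_P=\eta(P)e^{i\theta_P}$ with independent phases $\theta_P$ uniform on $[0,2\pi]$. For $K\in\Lambda$ we study the coarse-grained mode
$$
Z_K(t)=\int_{\mathbb R^2}G\Big(\frac{k-K}{\sigma}\Big)e^{it|k|^2}\hat u(t,k)\,dk,
$$
written $\langle v(t)\rangle_{K,\sigma}$ in [FM].

For $W\in C_c^\infty(\mathbb R^2\times\mathbb R^2)$ define the coarea density
$$
\rho_W(\xi)=\iint W(a,b)\,\delta(2a\cdot b-\xi)\,da\,db:=\frac12\int_{\mathbb R^2}\int_{\mathbb R}W\Big(a,\frac{\xi a}{2|a|^2}+\ell a^\perp\Big)d\ell\,da. \tag{1}
$$
Throughout, $(K_0,K_1,K_2,K_3)=(K,\,K+a,\,K+a+b,\,K+b)$, so that $\sum_j(-1)^j|K_j|^2=2a\cdot b$. Set
$$
W_K(a,b)=\eta(K_1)\overline{\eta(K_2)}\eta(K_3),\qquad V_K(a,b)=\sum_{j=0}^3(-1)^j\prod_{l\ne j}|\eta(K_l)|^2,
$$
$$
\mathcal T_K=\rho_{W_K}(0),\qquad \mathcal P_K=\lim_{A\to\infty}\int_{-A}^A\frac{\rho_{W_K}(\xi)-\mathcal T_K}{\xi}\,d\xi,\qquad \mathcal K_K=\rho_{V_K}(0).
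$$
Thus $\mathcal T_K$ is the continuous resonant operator applied to $\eta$, and $\mathcal K_K$ is the wave kinetic operator applied to $|\eta|^2$. The function $\rho_{W_K}$ is the $\widehat R_K$ of [FM, Theorem 1.1].

### 1.2 Previous results

Faou and Mouzard [FM, Theorems 1.1 and 1.2] assume
$$
L\to\infty,\qquad hL^{4+\delta_0}\le1,\qquad hL\ll\sigma\le h^{3/4},\qquad \varepsilon\ll h^2/L \tag{AR}
$$
for some $\delta_0>0$. They expand $Z_K(t)$ in the deterministic case, and its second moments in the random case, in the windows
$$
\text{(I)}\quad L^\delta\le t\le L^{1-\delta},\qquad\qquad \text{(II)}\quad L^{2+\delta}\le t\le h^{-1}L^{-\delta}.
$$
Theirs is the only proof I know. It uses:

- the Carles–Gallagher analyticity theorem [CG], which rests on Strichartz estimates;
- explicit complex Gaussian computations of two Picard iterates;
- the resonant asymptotics and the non-resonant counting bound of Faou, Germain and Hani [FGH];
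- a pairing computation of Buckmaster, Germain, Hani and Shatah [BGHS2].

More is known about the lattice sums themselves. The resonant asymptotics were refined in [BGHS1] by Heath-Brown's circle method [HB]. Deng and Hani [DH] treat the kinetic sum for $t\le L^{2-\delta}$ in their work on tori.

### 1.3 The theorem

Write
$$
N(t)=L^4+tL^2\log L,\qquad \gamma=(\log L)^{-1/2}+t^{-1/2}+ht .
$$

**Theorem.** *Let $L\ge L_0(\eta)$, and assume*
$$
hL\le\sigma\le L^{-3},\qquad 1\le t\le 1/h,\qquad \varepsilon^2t\le L^{-14}. \tag{H}
$$
*The following hold for all $K\in\Lambda$, with constants depending only on $\eta$.*

**(a)** *In the deterministic case,*
$$
Z_K(t)=Z_K(0)+\frac{\varepsilon^3}{(2\pi)^4}\Big[L^4(\mathcal P_K-i\pi\mathcal T_K)-\frac{2i\,tL^2\log L}{\zeta(2)}\,\mathcal T_K+O(\gamma N(t))\Big].
$$

**(b)** *In the random case,*
$$
\mathbb E|Z_K(t)|^2=\mathbb E|Z_K(0)|^2+\varepsilon^4E_1+\frac{\varepsilon^6}{(2\pi)^8}\Big[\Big(4\pi tL^4+\frac{4t^2L^2\log L}{\zeta(2)}\Big)\mathcal K_K+O(\gamma\, tN(t))\Big].
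$$
*Here, as in [FM], $E_1$ is the coefficient of $\varepsilon^4$ in the Taylor series of the left side. It satisfies $E_1=O(t)$.*

**(c)** *In the random case, for $K'\in\Lambda\setminus\{K\}$,*
$$
\mathbb E\big[Z_K(t)\overline{Z_{K'}(t)}\big]=\mathbb E\big[Z_K(0)\overline{Z_{K'}(0)}\big]+O(\varepsilon^4t).
$$

### 1.4 Recovering the theorems of Faou and Mouzard

In both windows (AR) implies (H), since $h\le L^{-4}$ and $\varepsilon^2t\le h^3L^{-2}$. Also $\gamma\to0$.

In window (I) we have $tL^2\log L=o(L^4)$, so the logarithmic terms drop out of (a) and (b). The errors are then $o(\varepsilon^3L^4)$ and $o(t\varepsilon^6L^4)$. In window (II) the terms containing $L^4$ drop out. The errors are then $o(t\varepsilon^3L^2\log L)$ and $o(t^2\varepsilon^6L^2\log L)$. In both windows the error in (c) is $o(\varepsilon^4N(t))$.

These are the assertions of [FM, Theorems 1.1 and 1.2], with three corrections to the arXiv text.

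1. In window (II), Theorem 1.1 is printed with an extra factor $\pi$. The proof in [FM] does not produce this factor, and (a) shows that it is a misprint.

2. Theorem 1.2 is printed with the constants $1$ and $2/\zeta(2)$ in place of $4\pi$ and $4/\zeta(2)$, and with $\varepsilon^5$ in place of $\varepsilon^6$ in the errors. Such errors absorb the kinetic term, whatever its constant. So (b) is stronger than the printed form.

3. In [FM] the initial terms are replaced by their leading parts. A Gaussian integral gives
$$
Z_K(0)=\frac{\varepsilon\sigma^2}{\sigma^2+h^2}\sum_{P}c_P\,e^{-\frac{|P-K|^2}{2(\sigma^2+h^2)}}=\frac{\varepsilon\sigma^2}{\sigma^2+h^2}\,c_K+O\big(\varepsilon e^{-1/(4\sigma^2L^2)}\big).
$$
The replacement is therefore valid in (a)–(c) whenever $\varepsilon^4\ge e^{-1/(4\sigma^2L^2)}$. Under (AR), $\varepsilon\ge e^{-1/(16h)}$ suffices. Some lower bound is necessary for the printed form: if $0\le\eta\not\equiv0$, the discarded sum is positive and linear in $\varepsilon$, whereas the claimed error is cubic. Keeping $Z_K(0)$ avoids any such restriction.

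### 1.5 What is new

The main contribution is the proof, which makes three simplifications.

- One Poisson summation replaces all the arithmetic input and treats all times at once (§2).
- A geometric series in the Wiener algebra replaces scattering theory. Moving the envelopes along straight rays replaces the Gaussian computations (§3).
- We differentiate the squared modulus along a ray before taking expectations. The large trivial resonances then cancel identically, and the second Picard iterate is never computed (§4).

The theorem also fills the gap between (I) and (II), and locates the crossover at $t\asymp L^2/\log L$.

The ingredients have precedents. Geometric optics in the Wiener algebra is developed in [CL, CDS]. Sorting the terms of a theta series by rank is classical, and so is bounding theta sums by counting points in an auxiliary lattice; see [BGHM] for the latter. Section 4 follows the moment calculation of the physics literature [ZLF].

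Apart from elementary Fourier analysis and Möbius inversion, we use two textbook facts. The first is Pick's theorem: a lattice polygon with $i$ interior and $j$ boundary lattice points has area $i+j/2-1$ times the covolume. The second is that the solution $u$, having Schwartz data, lies in $C(\mathbb R;H^2)$ [C]. This is used only to identify $u$ with its Picard series.

## 2. The lattice sum

Fix $R\ge1$ with $R\ge\operatorname{diam}\operatorname{supp}\eta$. A *weight* is a smooth function $W(a,b)$ supported in $\{|a|,|b|\le R\}$. Both $W_K$ and $V_K$ are weights, with $C^5$ norms bounded uniformly in $K$. Put
$$
S_W(s)=\sum_{a,b\in\Lambda}W(a,b)e^{2is\,a\cdot b},\qquad J_W=\pi\rho_W(0)+i\,\mathrm{p.v.}\!\int\frac{\rho_W(\xi)}{\xi}\,d\xi .
$$

**Proposition 1.** *Let $L\ge3$ and $t\ge0$. Let $W$ be a weight with $\|W\|_{C^5}\le C_0$, and let $(W_s)_{0\le s\le t}$ be a continuous family of weights with $\|W_s-W\|_{C^5}\le\beta$. Then*
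$$
\int_0^tS_{W_s}(s)\,ds=L^4J_W+\frac{2tL^2\log L}{\zeta(2)}\rho_W(0)+O\Big(\frac{L^4}{1+t}+\Big(\beta+\frac1{\sqrt{\log L}}\Big)N(t)\Big),
$$
*with a constant depending only on $R$ and $C_0$.*

**Proof.** *Step 1: the continuous integral.* Let $F(a,y)=\int W(a,b)e^{iy\cdot b}\,db$. It vanishes for $|a|>R$, has bounded gradient, and satisfies
$$
|F(a,y)|\lesssim(1+|a|+|y|)^{-5}. \tag{2}
$$
Consider the following integral and its Riemann sums of mesh $\nu$:
$$
I(\tau)=\int F(a,2\tau a)\,da,\qquad I_\nu(\tau)=\nu^2\sum_{a\in\nu\mathbb Z^2\setminus0}F(a,2\tau a).
$$
Then $I_\nu=0$ for $\nu>R$, and for $0<\nu\le R$,
$$
|I(\tau)|+|I_\nu(\tau)|\lesssim(1+|\tau|)^{-2},\qquad \|I_\nu-I\|_{L^1(\mathbb R)}\lesssim\nu^{1/3}. \tag{3}
$$
The first bound follows from (2) and $\sum_{j\in\mathbb Z^2\setminus0}(1+x|j|)^{-5}\lesssim x^{-2}$, valid for all $x>0$. For the second, use the Riemann sum bound $|I_\nu-I|\lesssim\nu(1+|\tau|)$ when $|\tau|\le\nu^{-1/3}$, and the first bound otherwise.

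The function $\rho_W$ has compact support. It is continuous by dominated convergence, since the integrand in (1) is supported in the set $\{|a|\le R,\ |\ell||a|\le R\}$, which has finite measure. The substitution $b=\xi a/(2|a|^2)+\ell a^\perp$ gives $I(\tau)=\int e^{i\tau\xi}\rho_W(\xi)\,d\xi$. By (3) and Fourier inversion, $\rho_W$ is $\frac12$-Hölder, and
$$
\int_{\mathbb R}I=2\pi\rho_W(0),\qquad \int_0^\infty I=\lim_{T\to\infty}\int\frac{e^{iT\xi}-1}{i\xi}\rho_W(\xi)\,d\xi=J_W. \tag{4}
$$
The last equality follows from Dirichlet's integral and the Riemann–Lebesgue lemma.

*Step 2: a pointwise formula.* We claim that, uniformly in $s\in\mathbb R$,
$$
S_W(s)=L^4\sum_{1\le q\le RL}\frac1{q^2}\sum_{\substack{p\in\mathbb Z\\ \gcd(p,q)=1}}I_{q/L}\Big(s-\pi L^2\frac pq\Big)+O(L^2). \tag{5}
$$
Poisson summation in $b$ gives
$$
S_W(s)=L^2\sum_{m,n\in\mathbb Z^2}F(a,y),\qquad a=\frac mL,\quad y=\frac{2sm}L-2\pi Ln .
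$$
We split this sum into three parts.

The terms with $m=0$ sum to $O(1)$, by (2).

Suppose $m\neq0$ and $n$ is a real multiple of $m$. Then $(m,n)=(qj,pj)$ for unique coprime integers $p$ and $q\ge1$ and a unique $j\in\mathbb Z^2\setminus0$. Here $a=qj/L$ and $y=2(s-\pi L^2p/q)a$. These terms give exactly the main term of (5).

Finally, suppose $m,n$ are linearly independent. Then $(a_1,y_1)$ and $(a_2,y_2)$ are linearly independent points of the planar lattice
$$
\Gamma=\{(k/L,\ 2sk/L-2\pi Ll):k,l\in\mathbb Z\},
$$
whose covolume is $2\pi$. If a disc of radius $r$ about $0$ contains two independent points of $\Gamma$, then it contains at most $r^2+2$ points of $\Gamma$. Indeed, their convex hull is a nondegenerate polygon of area at most $\pi r^2$, and Pick's theorem applies. So every such disc contains at most $(r^2+2)^2$ independent pairs. By (2), these terms sum to $O(\sum_{k\ge0}2^{4k}2^{-5k})=O(1)$. This proves (5).

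*Step 3: integration in time.* Put $\alpha=t/(\pi L^2)$. Let $D_q(\tau)$ count the integers $p\ne0$ coprime to $q$ with $0\le\tau+\pi L^2p/q\le t$. The term $p=0$ occurs in (5) only for $q=1$, so
$$
L^{-4}\int_0^tS_W=\int_0^tI_{1/L}+\sum_{q\le RL}\frac1{q^2}\int_{\mathbb R}I_{q/L}(\tau)D_q(\tau)\,d\tau+O(\alpha). \tag{6}
$$
By (3) and (4), the first term is $J_W+O((1+t)^{-1}+L^{-1/3})$.

The integers counted by $D_q(\tau)$ range over an interval of length $\alpha q$. Since $q$ has at most $2\sqrt q$ divisors, Möbius inversion gives
$$
D_q(\tau)=\alpha\phi(q)+O(\sqrt q),
$$
where $\phi$ is Euler's function. If $|\tau|\le L^2/q$, every counted $p$ satisfies $1\le|p|\le\alpha q+1/\pi$, hence $|p|\le2\alpha q$. For such $\tau$ we therefore have
$$
|D_q(\tau)-\alpha\phi(q)|\lesssim\min(\sqrt q,\alpha q)\le\alpha^{1/2}q^{3/4}.
$$
For the remaining $\tau$, (3) gives $\int_{|\tau|>L^2/q}|I_{q/L}|\lesssim q/L^2$. So replacing $D_q$ by $\alpha\phi(q)$ in (6) costs
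$$
\lesssim\sum_{q\le RL}q^{-2}\big(\alpha^{1/2}q^{3/4}+q^{3/2}L^{-2}\big)\lesssim\alpha^{1/2}+L^{-3/2}.
$$
After this replacement, by (3) and (4), the sum in (6) becomes
$$
\alpha\sum_{q\le RL}\frac{\phi(q)}{q^2}\Big(2\pi\rho_W(0)+O\big((q/L)^{1/3}\big)\Big)=\frac{2\pi\alpha\log L}{\zeta(2)}\rho_W(0)+O(\alpha).
$$
Here we used
$$
\sum_{q\le x}\frac{\phi(q)}{q^2}=\sum_{d\le x}\frac{\mu(d)}{d^2}\sum_{k\le x/d}\frac1k=\frac{\log x}{\zeta(2)}+O(1).
$$
Since $L^{-1/3}+\alpha^{1/2}+\alpha\lesssim(1+\alpha\log L)/\sqrt{\log L}$, the proposition follows when $W_s=W$.

*Step 4: varying weights.* Apply (5) and (3) to $W_s-W$. By linearity,
$$
|S_{W_s-W}(s)|\lesssim\beta\Big(L^2+L^4\sum_{q\le RL}q^{-2}\sum_{p\in\mathbb Z}\big(1+|s-\pi L^2p/q|\big)^{-2}\Big).
$$
Integrate as in (6), using that an interval of length $\alpha q$ contains at most $1+\alpha q$ integers. The result is
$$
\lesssim\beta\Big(tL^2+L^4\sum_{q\le RL}q^{-2}(1+\alpha q)\Big)\lesssim\beta N(t).\qquad\blacksquare
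$$

## 3. Reduction to rays

From now on we assume (H).

### 3.1 The Picard series

For $m\in\{0,2\}$ let
$$
\|f\|_m=(2\pi)^{-2}\int(1+|k|)^m|\hat f(k)|\,dk .
$$
These norms are submultiplicative. They are invariant under conjugation, translation and $e^{is\Delta}$. Moreover,
$$
\sup|f|\le\|f\|_0,\qquad \|(e^{is\Delta}-1)f\|_0\le|s|\,\|f\|_2. \tag{7}
$$

Put $u=\varepsilon(2\pi)^{-2}w$ and $\lambda=\varepsilon^2(2\pi)^{-4}$, so that $i\partial_tw=-\Delta w+\lambda|w|^2w$. The Picard series $\sum_n\lambda^nw_n$ is given by
$$
w_0(s)=e^{is\Delta}w(0),\qquad w_n(s)=-i\sum_{n_1+n_2+n_3=n-1}\int_0^se^{i(s-r)\Delta}\big(w_{n_1}\overline{w_{n_2}}w_{n_3}\big)(r)\,dr .
$$
We have $\|w(0)\|_0\le M:=\sum_P|\eta(P)|\lesssim L^2$. By induction, $\|w_n(s)\|_0$ is at most the $n$th Taylor term of $M(1-2M^2s)^{-1/2}$, which is the solution of $z'=z^3$, $z(0)=M$. Hence
$$
\|w_n(s)\|_0\le M(2M^2s)^n .
$$

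Since $\lambda tM^2\lesssim L^{-10}$, the series converges uniformly on $[0,t]$ in $\|\cdot\|_0$, and its sum solves Duhamel's equation. By Gronwall's lemma there is only one solution continuous in this norm. As $\|f\|_0\lesssim\|f\|_{H^2}$, the sum is $w$. Therefore
$$
Z_K(t)=\varepsilon\sum_{n\ge0}\lambda^nX^n_K,\qquad |X^n_K|\le M(2M^2t)^n,\qquad \varepsilon X_K^0=Z_K(0), \tag{8}
$$
where
$$
X^n_K=(2\pi)^{-2}\int G\Big(\frac{k-K}\sigma\Big)e^{it|k|^2}\hat w_n(t,k)\,dk.
$$

### 3.2 Envelopes

A *word of order $n$* is a sequence $\mathbf p=(P_1,\dots,P_{2n+1})$ of points of $\Lambda\cap\operatorname{supp}\eta$. Write
$$
[\mathbf p]=P_1-P_2+\dots+P_{2n+1},\qquad c_{\mathbf p}=c_{P_1}\overline{c_{P_2}}\cdots c_{P_{2n+1}}.
$$
Let $T_P(s)f=f(\cdot-2hsP)$ and $U_P(s)=e^{ih^2s\Delta}T_P(s)$. Taking Fourier transforms shows that
$$
e^{is\Delta}\big(f(hx)e^{iP\cdot x}\big)=(U_P(s)f)(hx)\,e^{iP\cdot x-is|P|^2}.
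$$
By induction,
$$
w_n(s,x)=\sum_{\mathbf p\text{ of order }n}c_{\mathbf p}\,A_{\mathbf p}(s,hx)\,e^{i[\mathbf p]\cdot x-is|[\mathbf p]|^2},
$$
where the envelopes $A_{\mathbf p}$ are non-random and are given by
$$
A_{(P)}(s)=U_P(s)G,\qquad A_{\mathbf p}(s)=-i\sum_{\mathbf p=\mathbf p_1\mathbf p_2\mathbf p_3}\int_0^se^{ir\Omega}\,U_{[\mathbf p]}(s-r)\big(A_{\mathbf p_1}\overline{A_{\mathbf p_2}}A_{\mathbf p_3}\big)(r)\,dr. \tag{9}
$$
The sum runs over the ways of cutting $\mathbf p$ into three consecutive words of odd length, and $\Omega=|[\mathbf p]|^2-|[\mathbf p_1]|^2+|[\mathbf p_2]|^2-|[\mathbf p_3]|^2$.

Define $B_{\mathbf p}$ by the same recursion (9), with every $U$ replaced by the translation $T$. Set
$$
B^n_P=\sum_{\mathbf p\text{ of order }n,\ [\mathbf p]=P}c_{\mathbf p}B_{\mathbf p},\qquad Y^n_K=B^n_K(t,2htK).
$$

**Lemma 2.** *We have $X^1_K=Y^1_K+O(tL^2)$. In the random case, for $n+m\le2$ and all $K,K'\in\Lambda$,*
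$$
\mathbb E\big[X^n_K\overline{X^m_{K'}}\big]=\mathbb E\big[Y^n_K\overline{Y^m_{K'}}\big]+O\big(L^{-2}(tL^2)^{n+m}\big),
$$
*and the expectation on the right vanishes if $K\ne K'$.*

**Proof.** For words of order $n\le2$, induction in (9) gives
$$
\|A_{\mathbf p}(s)\|_2+\|B_{\mathbf p}(s)\|_2\lesssim s^n,\qquad \|A_{\mathbf p}(s)-B_{\mathbf p}(s)\|_0\lesssim h^2s^{n+1}. \tag{10}
$$
For the second bound, the case $n=0$ is (7). For $n\ge1$, replacing $U$ by $T$, or one factor $A$ by $B$, changes the integrand by $O(h^2s^n)$ in $\|\cdot\|_0$.

Write $X^n_K=\sum c_{\mathbf p}X_{K,\mathbf p}$ and $Y^n_K=\sum c_{\mathbf p}Y_{K,\mathbf p}$, where, with $P=[\mathbf p]$,
$$
X_{K,\mathbf p}=(2\pi)^{-2}\int G\Big(\frac{P-K+hk}\sigma\Big)e^{2ihtP\cdot k+ih^2t|k|^2}\hat A_{\mathbf p}(t,k)\,dk,\qquad Y_{K,\mathbf p}=\mathbf 1_{P=K}\,B_{\mathbf p}(t,2htK).
$$
Both coefficients are $O(t^n)$. We claim that
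$$
|X_{K,\mathbf p}-Y_{K,\mathbf p}|\lesssim\begin{cases}t^nL^{-2}&\text{if }[\mathbf p]=K,\\ t^nL^{-4}&\text{if }[\mathbf p]\ne K.\end{cases} \tag{11}
$$

Let $P=K$. By (H), both $h^2/\sigma^2$ and $h^2t$ are at most $L^{-2}$, so
$$
|G(hk/\sigma)e^{ih^2t|k|^2}-1|\le2L^{-2}|k|^2 .
$$
Thus $X_{K,\mathbf p}=A_{\mathbf p}(t,2htK)+O(t^nL^{-2})$, and (10) gives the claim.

Let $P\ne K$, and put $z=(P-K+hk)/\sigma$. Then
$$
L^2\le|P-K|/\sigma\le|z|+|k|\le(1+|z|)(1+|k|).
$$
Hence $G(z)\lesssim(1+|z|)^{-2}\le L^{-4}(1+|k|)^2$, and (10) again gives the claim.

There are $O(L^6)$ words of order $1$, of which $O(L^4)$ have $[\mathbf p]=K$. So (11) gives the first assertion.

Now let $\mathbf p,\mathbf q$ have orders $n,m$. The expectation $\mathbb E[c_{\mathbf p}\overline{c_{\mathbf q}}]$ is bounded. It vanishes unless the conjugated factors can be matched with the unconjugated factors so that matched indices are equal. This forces $[\mathbf p]=[\mathbf q]$, which proves the last assertion.

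Each of the at most six matchings leaves $n+m+1$ free indices, so $O(L^{2(n+m+1)})$ pairs of words contribute. Since $\mathbf p$ has odd length, some position of $\mathbf p$ is matched with a position of $\mathbf q$. Its index is determined by $[\mathbf p]$ and the other free indices. So only $O(L^{2(n+m)})$ contributing pairs have $[\mathbf p]\in\{K,K'\}$.

By (11), the difference
$$
X_{K,\mathbf p}\overline{X_{K',\mathbf q}}-Y_{K,\mathbf p}\overline{Y_{K',\mathbf q}}
$$
is $O(t^{n+m}L^{-2})$ for these pairs, and $O(t^{n+m}L^{-8})$ for the other contributing pairs. Summing proves the lemma. $\blacksquare$

## 4. Proof of the Theorem

Summing the recursion for $B_{\mathbf p}$ over words gives $B^0_P(s,y)=c_PG(y-2hsP)$ and, for $n\ge1$,
$$
B^n_P(s,y)=-i\sum_{\substack{n_1+n_2+n_3=n-1\\ P_1-P_2+P_3=P}}\int_0^se^{ir\Omega}\big(B^{n_1}_{P_1}\overline{B^{n_2}_{P_2}}B^{n_3}_{P_3}\big)\big(r,\,y-2h(s-r)P\big)\,dr, \tag{12}
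$$
where $\Omega=|P|^2-|P_1|^2+|P_2|^2-|P_3|^2$.

### Proof of (a)

By (8), (H) and Lemma 2,
$$
Z_K(t)-Z_K(0)=\varepsilon\lambda\big(X^1_K+O(\lambda t^2L^{10})\big)=\varepsilon\lambda\big(Y^1_K+O(tL^2)\big).
$$
By (12),
$$
Y_K^1=-i\int_0^tS_{W_s}(s)\,ds,\qquad W_s(a,b)=W_K(a,b)\,G(2hsa)\,G(2hs(a+b))\,G(2hsb).
$$
Since $ht\le1$, we have $\|W_s-W_K\|_{C^5}\lesssim ht$. Also $-iJ_{W_K}=\mathcal P_K-i\pi\mathcal T_K$ and $tL^2\le\gamma N(t)$. Proposition 1 now gives (a).

### Proof of (c)

By (8),
$$
\mathbb E\big[Z_K(t)\overline{Z_{K'}(t)}\big]=\varepsilon^2\sum_{j\ge0}\lambda^j\mathcal E_j,\qquad \mathcal E_j=\sum_{n+m=j}\mathbb E\big[X^n_K\overline{X^m_{K'}}\big].
$$
The term $j=0$ is the value at time $0$. Since $|\mathcal E_j|\le(j+1)M^2(2M^2t)^j$ and $\lambda t\le L^{-14}$,
$$
\sum_{j\ge2}\lambda^j|\mathcal E_j|\lesssim\lambda^2t^2L^{12}\le\lambda t,\qquad \sum_{j\ge3}\lambda^j|\mathcal E_j|\lesssim\lambda^3t^3L^{16}\le\lambda^2t^2L^2. \tag{13}
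$$
For $K\ne K'$, Lemma 2 gives $\mathcal E_1=O(t)$. This proves (c).

### Proof of (b)

Take $K'=K$, so that $E_1=(2\pi)^{-4}\mathcal E_1$. By (13), it remains to evaluate $\mathcal E_1$ and $\mathcal E_2$.

Treat $\lambda$ as a real formal variable. For $a,b\in\Lambda$ and $j=0,1,2,3$, put
$$
f_j(s)=\sum_{n\ge0}\lambda^nB^n_{K_j}(s,2hsK).
$$
The series $f_0$ does not depend on $a,b$, and $f_0(t)=\sum_n\lambda^nY_K^n$. Let $e_n(s)$ be the coefficient of $\lambda^n$ in $\mathbb E|f_0(s)|^2$. Then $e_1(0)=e_2(0)=0$, and Lemma 2 gives
$$
\mathcal E_1=e_1(t)+O(t),\qquad \mathcal E_2=e_2(t)+O(t^2L^2). \tag{14}
$$

By (12), $f_0'=-i\lambda\sum_{a,b}e^{2is\,a\cdot b}f_1\overline{f_2}f_3$. Hence
$$
\frac d{ds}|f_0|^2=2\lambda\operatorname{Im}\sum_{a,b\in\Lambda}e^{2is\,a\cdot b}\,Q,\qquad Q=\overline{f_0}f_1\overline{f_2}f_3=Q_0+\lambda Q_1+\cdots. \tag{15}
$$
If $a=0$ or $b=0$, the summand is $|f_0|^2|f_2|^2$. This is real, so these terms drop out exactly.

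Let $a,b\neq0$. Then $\{K_0,K_2\}$ and $\{K_1,K_3\}$ are disjoint, so $\mathbb EQ_0=0$. It follows that $e_1\equiv0$, and $E_1=O(t)$ by (14).

The coefficient $Q_1$ is a sum of four terms. In the $j$th term, $f_j$ is replaced by $B^1_{K_j}$ and each other $f_l$ by $B^0_{K_l}$. Expand $B^1_{K_j}$ by (12). For example, when $j=1$ the random factors are
$$
\overline{c_{K_0}}\,\big(c_{P_1}\overline{c_{P_2}}c_{P_3}\big)\,\overline{c_{K_2}}\,c_{K_3}.
$$
Since $K_3\notin\{K_0,K_2\}$, a nonzero expectation requires $P_2=K_3$ and $\{P_1,P_3\}=\{K_0,K_2\}$.

In the same way, for each $j$ (indices modulo $4$), only the triples with $P_2=K_{j+2}$ and $\{P_1,P_3\}=\{K_{j-1},K_{j+1}\}$ survive. They have $\Omega=(-1)^j\,2a\cdot b$, and the expectation of their random factors is $\prod_{l\ne j}|\eta(K_l)|^2$. If $a\ne\pm b$ there are exactly two such triples for each $j$. Since $f_j$ is conjugated in $Q$ precisely when $j$ is even, we then obtain
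$$
\mathbb EQ_1=2i\int_0^se^{-2ir\,a\cdot b}\,V_{s,r}(a,b)\,dr, \tag{16}
$$
where
$$
V_{s,r}=\sum_{j=0}^3(-1)^j\prod_{l\ne j}\Big[|\eta(K_l)|^2\,G\big(2hs(K-K_l)\big)\,G\big(2hs(K-K_j)+2hr(K_j-K_l)\big)\Big].
$$
If $a=\pm b$, the same formula holds with two of the four terms halved.

Each of the four terms is a bounded real weight, and $\|V_{s,r}-V_K\|_{C^5}\lesssim ht$ for $0\le r\le s\le t$. Only $O(L^2)$ pairs with $|a|,|b|\le R$ satisfy $a=0$, $b=0$ or $a=\pm b$. So we may insert the right side of (16) into (15) for *all* pairs $(a,b)$, at a cost $O(sL^2)$. With $\tau=s-r$ this gives
$$
e_2'(s)=4\operatorname{Re}\int_0^sS_{V_{s,s-\tau}}(\tau)\,d\tau+O(sL^2).
$$
Since $V_K$ is real, $\operatorname{Re}J_{V_K}=\pi\mathcal K_K$. Proposition 1, applied on $[0,s]$, yields
$$
e_2'(s)=\Big(4\pi L^4+\frac{8sL^2\log L}{\zeta(2)}\Big)\mathcal K_K+O\Big(\frac{L^4}{1+s}+\gamma N(t)\Big),\qquad 0\le s\le t.
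$$
Integrate over $[0,t]$, and use (14) together with $L^4\log(1+t)+t^2L^2\lesssim\gamma\,tN(t)$. We get
$$
\mathcal E_2=\Big(4\pi tL^4+\frac{4t^2L^2\log L}{\zeta(2)}\Big)\mathcal K_K+O(\gamma\,tN(t)).
$$
With (13) and $\varepsilon^2\lambda^2=\varepsilon^6(2\pi)^{-8}$, this proves (b). $\blacksquare$
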